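\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathbf N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\pv}{\operatorname{p.v.}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title[A telescoping proof of the balayage theorem]{A telescoping proof of the balayage theorem for Dunkl--BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo proved that the generalized Dunkl--Poisson balayage of a Carleson measure is in BMO, and that every compactly supported BMO function is such a balayage plus a bounded function. We give a short direct proof. One dyadic stopping time produces an explicit measure, and the balayage of this measure telescopes. The construction uses only symmetry, the Markov semigroup property and one moment bound. We also show that the compact support and the bounded term can both be dropped.
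\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal R\subset\R^N$ be a normalized reduced root system with reflection group $G$, and let $\kappa\ge0$ be a $G$-invariant function on $\mathcal R$. Put
\[
w(x)=\prod_{\alpha\in\mathcal R}|\langle\alpha,x\rangle|^{\kappa(\alpha)},\qquad d\omega=w\,dx,\qquad \NN=N+\sum_{\alpha\in\mathcal R}\kappa(\alpha).
\]
Let $P_t$ be the Dunkl--Poisson semigroup, with kernel $p_t(x,y)$ relative to $\omega$. Function spaces are taken with respect to $\omega$. Implicit constants depend only on $N$, $\mathcal R$ and $\kappa$.

Cubes are half-open and parallel to the axes. We write $\ell(Q)$ for the side of $Q$ and $f_Q$ for the $\omega$-average of $f$ on $Q$. A real locally integrable function $f$ is in $\BMO$ if
\[
\|f\|_*=\sup_Q\frac1{\omega(Q)}\int_Q|f-f_Q|\,d\omega<\infty .
\]
Since $\omega$ is doubling, Euclidean balls give an equivalent seminorm. A signed Radon measure $\mu$ on $\R^{N+1}_+=\R^N\times(0,\infty)$, possibly of infinite total variation, is a \emph{Carleson measure} if
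\[
\|\mu\|_\cC=\sup_{x,r}\frac{|\mu|(B(x,r)\times(0,r))}{\omega(B(x,r))}<\infty .
\]
Its \emph{balayage} (for finite $\mu$) and its \emph{generalized balayage} are
\[
S_\mu(x)=\iint p_t(x,y)\,d\mu(y,t),\qquad
\widetilde S_\mu(x)=\iint\bigl[p_t(x,y)-p_t(0,y)\one_{\{t>1\}}\bigr]\,d\mu(y,t).
\]

\begin{theorem}[Guo {\cite[Theorem 1.1]{Guo}}]\label{A}
\leavevmode
\begin{enumerate}
\item[(i)] If $\mu$ is a Carleson measure, then $\widetilde S_\mu$ converges absolutely a.e., belongs to $\BMO$, and $\|\widetilde S_\mu\|_*\lesssim\|\mu\|_\cC$.
\item[(ii)] If $f\in\BMO$ has compact support, there are $g\in L^\infty$ and a Carleson measure $\mu$ such that $f=g+\widetilde S_\mu$ modulo constants and $\|g\|_\infty+\|\mu\|_\cC\lesssim\|f\|_*$.
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}
The substantial part is (ii). For $\kappa=0$ it is due to Carleson \cite{Car}, with further proofs by Uchiyama \cite{Uch} and Garnett and Jones \cite{GJ}. These proofs are iterative. Wilson \cite{Wil} avoided iteration by applying Green's theorem on stopping-time regions. He then needed the semigroup property and a second Carleson estimate to handle the normal derivatives of the kernel. His method was extended to Schr\"odinger operators in \cite{CDLSY}. As Guo points out, it does not carry over to the Dunkl Laplacian, whose Green formula requires $G$-invariant regions.

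The only proof for general $\kappa$ that we know in the literature is Guo's, which follows Carleson and Uchiyama. It truncates and renormalizes the kernel. It then builds densities with disjoint supports by induction on scales, using two-sided kernel estimates and the John--Nirenberg inequality. The truncation error is shown to be small in $\BMO$, the whole construction is iterated, and a measure-theoretic lemma from \cite{Uch} finishes the proof. One could instead argue by duality from the maximal-function characterization of the atomic Hardy space \cite{ADH,DH}, but that moves the difficulty into that characterization.

\subsection*{What is new}
Our proof uses none of these tools. Let $F_t$, $t\in2^{\mathbb Z}$, be the dyadic averages of $f$ at scale $t$, updated only when they have moved by more than $2\|f\|_*$. The measure $\mu$ has density
\begin{equation}\label{m}
m_t=F_t-P_tF_{2t}
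\end{equation}
at height $t$. Since $P_tP_t=P_{2t}$, its balayage telescopes:
\begin{equation}\label{tel}
P_tm_t=P_tF_t-P_{2t}F_{2t}.
\end{equation}
The Carleson condition holds because $P_t$ moves little mass out of a cube of side much larger than $t$. This estimate needs no pointwise bound on $p_t$ and no regularity of $p_t$, and the reflection group plays no role in it.

Theorem \ref{A} is proved in Sections \ref{prelim}--\ref{one}. The proof of (ii) applies to every $f\in L^1\cap\BMO$, and gives $f=g+S_\mu$ a.e.\ with $|\mu|(\R^{N+1}_+)\lesssim\|f\|_1$. Section \ref{more} is not needed for Theorem \ref{A}. There the same formula gives a stronger result.

\begin{theorem}\label{B}
For every $f\in\BMO$ there is a Carleson measure $\mu$ such that $f=\widetilde S_\mu$ modulo constants and $\|\mu\|_\cC\lesssim\|f\|_*$.
\end{theorem}

That section also recovers the other two theorems of \cite{Guo}, on the heat semigroup and on $H^1$.

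The stopping time is classical; see \cite{GJ}. The fact that the jumps of stopped dyadic averages form a Carleson measure underlies Varopoulos's extension theorem \cite{Var}; see also Hyt\"onen and Ros\'en \cite{HR}. The idea of using the semigroup law in this problem is Wilson's. Our contribution is the choice \eqref{m} and its estimate. For $\kappa=0$, Theorem \ref{B} may be known to experts.

\section{Preliminaries}\label{prelim}

\subsection*{Standard facts}
We use the following basic facts of Dunkl theory; see \cite{R98,R99} and \cite[Sections 2--4]{ADH}. The measure $\omega$ is $G$-invariant, and
\[
\omega(B(x,r))\approx r^N\prod_{\alpha\in\mathcal R}(|\langle\alpha,x\rangle|+r)^{\kappa(\alpha)}.
\]
Hence $\omega$ is doubling, and every cube satisfies
\begin{equation}\label{vol}
\omega(Q)\gtrsim\ell(Q)^{\NN},\qquad \sup_Qw\lesssim\omega(Q)/\ell(Q)^N .
\end{equation}
The Dunkl kernel $E$ satisfies $T_jE(\cdot,y)=y_jE(\cdot,y)$, where the Dunkl operator $T_j$ agrees with $\partial_j$ on radial functions. Moreover $E(z,y)=\int e^{\langle z,\xi\rangle}d\nu_y(\xi)$ for a probability measure $\nu_y$ on the convex hull of the orbit $Gy$. The heat semigroup $H_s$ and the Poisson semigroup $P_t$ have the kernels
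\begin{equation}\label{ker}
h_s(x,y)=c\,s^{-\NN/2}e^{-(|x|^2+|y|^2)/4s}E\Bigl(\frac x{2s},y\Bigr),\qquad
p_t=\int_0^\infty h_{t^2/4u}\,\frac{e^{-u}\,du}{\sqrt{\pi u}} .
\end{equation}
Both kernels are positive and symmetric, have integral $1$ in each variable, and obey the semigroup law.

\subsection*{Two short estimates}
Put
\[
\lambda_t(x,y)=(1+|x-y|/t)^{1/4}.
\]

\begin{lemma}\label{moment}
For all $x$ and $t>0$, $\displaystyle\int p_t(x,y)\lambda_t(x,y)^2\,d\omega(y)\lesssim1$.
\end{lemma}

\begin{proof}
With $z=x/2s$, the identity $\int h_s(x,y)\,d\omega(y)=1$ reads
\[
c\int E(z,y)e^{-|y|^2/4s}\,d\omega(y)=s^{\NN/2}e^{s|z|^2}.
\]
Apply $T_j$ in $z$, and separately $4s^2\partial_s$ at fixed $z$. The Gaussian factor justifies doing so under the integral. We find that $y_j$ and $|y|^2$ have means $x_j$ and $|x|^2+2\NN s$ with respect to $h_s(x,y)\,d\omega(y)$. This gives the known identity (cf.\ \cite{RV})
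\[
\int h_s(x,y)|x-y|^2\,d\omega(y)=2\NN s .
\]
By H\"older's inequality and \eqref{ker},
\[
\int p_t(x,y)|x-y|^{1/2}\,d\omega(y)\le\int_0^\infty\Bigl(\frac{\NN t^2}{2u}\Bigr)^{1/4}\frac{e^{-u}\,du}{\sqrt{\pi u}}\lesssim t^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{leak}
For every cube $Q$ and $t>0$,
\[
\iint p_t(x,y)\lambda_t(x,y)\,|\one_Q(x)-\one_Q(y)|\,d\omega(y)\,d\omega(x)\lesssim\Bigl(\frac t{\ell(Q)}\Bigr)^{1/4}\omega(Q).
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to integrate over $x\in Q$, $y\notin Q$. There $|x-y|\ge\delta(x):=\operatorname{dist}(x,\partial Q)$, so $\lambda_t\le(t/\delta(x))^{1/4}\lambda_t^2$. By Lemma \ref{moment} the integral is $\lesssim\int_Q(t/\delta)^{1/4}d\omega$. Now use $\int_Q\delta^{-1/4}dx\lesssim\ell(Q)^{N-1/4}$ and \eqref{vol}.
\end{proof}

\section{Proof of Theorem \ref{A}(ii)}\label{two}

Let $f\in L^1\cap\BMO$. We may assume $\|f\|_*=1$. In this section $t$ and $\varepsilon$ range over $2^{\mathbb Z}$. Let $\E_tf$ be the function equal to $f_Q$ on each dyadic cube $Q$ of side $t$.

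By doubling, $|f_Q-f_{Q'}|\lesssim1$ for any cubes $Q\subset Q'$ with $\ell(Q')\le2\ell(Q)$. Cubes of side $t$ containing $x$ and $y$ can be enlarged to a common cube in $O(\log(2+|x-y|/t))$ such steps. Hence
\begin{equation}\label{bmo}
|\E_tf-\E_{2t}f|\lesssim1,\qquad|\E_tf(x)-\E_tf(y)|\lesssim\lambda_t(x,y).
\end{equation}

\subsection*{Step 1: the stopping time}
By \eqref{vol} there is $\tau\in2^{\mathbb Z}$ such that $|\E_tf|\le2$ for $t\ge\tau$. Put $F_t=0$ for $t\ge\tau$. For $t=\tau/2,\tau/4,\dots$, define $F_t$ on each dyadic cube $Q$ of side $t$, where $F_{2t}$ is constant, by
\[
F_t=\begin{cases}f_Q&\text{if }|f_Q-F_{2t}|>2\quad(\text{we then call $Q$ a \emph{stopping cube}}),\\ F_{2t}&\text{otherwise.}\end{cases}
\]
Let $\cS$ be the family of stopping cubes. Then:
\begin{enumerate}
\item[(a)] $|F_t-\E_tf|\le2$;
\item[(b)] $F_t(x)=f_Q$ for the smallest $Q\in\cS$ with $x\in Q$ and $\ell(Q)\ge t$, and $F_t(x)=0$ if there is no such cube;
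\item[(c)] $\sum_{Q\in\cS,\,Q\subset R}\omega(Q)\lesssim\omega(R)$ for every dyadic cube $R$.
\end{enumerate}
Only (c) needs proof. If $Q\in\cS$, the maximal stopping cubes $Q'\subsetneq Q$ are disjoint and satisfy $|f_{Q'}-f_Q|>2$. Therefore
\[
\sum_{Q'}\omega(Q')\le\frac12\int_Q|f-f_Q|\,d\omega\le\frac12\,\omega(Q).
\]
Summing over generations, the measures of all stopping cubes in $Q$ add up to at most $2\omega(Q)$. Applying this to the maximal stopping cubes in $R$ gives (c). The maximal cubes of the whole family $\cS$ satisfy $|f_Q|>2$, so we also get $\sum_{Q\in\cS}\omega(Q)\le\|f\|_1$.

\subsection*{Step 2: the Carleson condition}
Let $m_t=F_t-P_tF_{2t}$, and let $\mu$ be the measure equal to $m_t\,d\omega$ on each hyperplane $\R^N\times\{t\}$, $t\in2^{\mathbb Z}$, and zero elsewhere. We show that $\|\mu\|_\cC\lesssim1$, using only the properties (a)--(c) of the stopping time. By (a) and \eqref{bmo},
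\begin{equation}\label{F}
|F_t-F_{2t}|\lesssim1,\qquad|F_t(x)-F_t(y)|\lesssim\lambda_t(x,y).
\end{equation}
Since $P_t1=1$,
\[
m_t(x)=\bigl[F_t(x)-F_{2t}(x)\bigr]+\int p_t(x,y)\bigl[F_{2t}(x)-F_{2t}(y)\bigr]\,d\omega(y).
\]
Fix a dyadic cube $R$ and put $\cS_R=\{R\}\cup\{Q\in\cS:Q\subset R\}$. Let $x\in R$ and $t<\ell(R)$.

By (b), the first bracket vanishes unless $x$ lies in a cube of $\cS_R$ of side $t$. The second bracket vanishes unless some $Q\in\cS_R$ with $\ell(Q)>t$ contains exactly one of $x$ and $y$. Indeed, if $y\notin R$, take $Q=R$. If $y\in R$ and $F_{2t}(x)\ne F_{2t}(y)$, then by (b) a stopping cube of side at least $2t$ contains exactly one of the two points. This cube meets $R$ without containing it, so it lies in $R$.

Thus \eqref{F} gives
\[
|m_t(x)|\lesssim\sum_{\substack{Q\in\cS_R\\\ell(Q)=t}}\one_Q(x)+\sum_{\substack{Q\in\cS_R\\\ell(Q)>t}}\int p_t(x,y)\lambda_t(x,y)\,|\one_Q(x)-\one_Q(y)|\,d\omega(y).
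\]
Integrate over $R$, apply Lemma \ref{leak}, sum over $t$, and use (c):
\[
|\mu|\bigl(R\times(0,\ell(R))\bigr)\lesssim\sum_{Q\in\cS_R}\omega(Q)\sum_{t\le\ell(Q)}\Bigl(\frac t{\ell(Q)}\Bigr)^{1/4}\lesssim\sum_{Q\in\cS_R}\omega(Q)\lesssim\omega(R).
\]
A ball $B$ of radius $r$ meets at most $2^N$ dyadic cubes with side in $[2r,4r)$, each of measure $\lesssim\omega(B)$. Hence $\|\mu\|_\cC\lesssim1$.

\subsection*{Step 3: telescoping}
The same computation with $\R^N$ and $\cS$ in place of $R$ and $\cS_R$ gives
\[
\int\sum_tP_t|m_t|\,d\omega=|\mu|(\R^{N+1}_+)\lesssim\sum_{Q\in\cS}\omega(Q)\le\|f\|_1.
\]
So $S_\mu=\sum_tP_tm_t$ converges absolutely a.e. Since $F_t=0$ for large $t$, \eqref{tel} gives
\[
\sum_{t\ge\varepsilon}P_tm_t=P_\varepsilon F_\varepsilon .
\]
By \eqref{F} and Lemma \ref{moment}, $|P_\varepsilon F_\varepsilon-F_\varepsilon|\lesssim1$. By (a), it follows that $|P_\varepsilon F_\varepsilon-\E_\varepsilon f|\lesssim1$. As $\varepsilon\to0$, $\E_\varepsilon f\to f$ a.e.\ by Lebesgue's differentiation theorem. Therefore $g=f-S_\mu$ satisfies $\|g\|_\infty\lesssim1$.

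Finally, $p_t(0,y)\lesssim t^{-\NN}$ by \eqref{ker}, and $\mu$ is finite. So $S_\mu-\widetilde S_\mu$ is a finite constant. \qed

\section{Proof of Theorem \ref{A}(i)}\label{one}

This is the usual splitting into near and far parts, as in \cite{Guo}. We derive the one kernel estimate it needs, following the idea of \cite[Section 3]{ADH}. Put $d(x,y)=\min_{\sigma\in G}|x-\sigma y|$. By \eqref{ker},
\begin{equation}\label{explicit}
h_{t^2}(x,y)=\frac c{t^{\NN}}\int e^{-A^2/4t^2}d\nu_y(\xi),\qquad
p_t(x,y)=c'\int\frac{t\,d\nu_y(\xi)}{(t^2+A^2)^{(\NN+1)/2}},
\end{equation}
where $A^2=|x|^2+|y|^2-2\langle x,\xi\rangle$. For $\xi$ in the convex hull of $Gy$ we have $A\ge d(x,y)$, because $A^2$ is affine in $\xi$. We also have $|\nabla_xA^2|=2|x-\xi|\le2A$, because $|\xi|\le|y|$. Therefore
\[
|\nabla_xp_t(x,y)|\lesssim\frac{p_t(x,y)}{t+d(x,y)} .
\]

Fix $z\in\R^N$ and write $\rho=\rho(y,t)=t+d(z,y)$. On $B(z,\rho/2)$ we have $|\nabla_x\log p_t(x,y)|\lesssim1/\rho$, so $p_t(x,y)\approx p_t(z,y)$ there. Integrating over this ball and using doubling gives $p_t(z,y)\lesssim1/\omega(B(z,\rho))$. Hence
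\begin{equation}\label{diff}
|p_t(x,y)-p_t(z,y)|\lesssim\frac{|x-z|}\rho\,p_t(z,y)\lesssim\frac{|x-z|}{\rho\,\omega(B(z,\rho))}\qquad\text{if }|x-z|<\rho/2 .
\end{equation}

Let $\|\mu\|_\cC\le1$. The set $\{\rho<s\}$ is covered by the boxes $B(\sigma z,s)\times(0,s)$, $\sigma\in G$, so $|\mu|\{\rho<s\}\lesssim\omega(B(z,s))$. Let $B=B(z,r)$. Using $\int p_t(x,y)\,d\omega(x)=1$ where $\rho<2r$, and \eqref{diff} elsewhere, we get
\begin{multline}\label{osc}
\int_B\iint\bigl|p_t(x,y)-p_t(z,y)\one_{\{\rho\ge2r\}}\bigr|\,d|\mu|(y,t)\,d\omega(x)\\
\lesssim|\mu|\{\rho<2r\}+\omega(B)\sum_{j\ge1}2^{-j}\,\frac{|\mu|\{\rho<2^{j+1}r\}}{\omega(B(z,2^jr))}\lesssim\omega(B).
\end{multline}

First take $z=0$ and $r\ge1$, so that $\rho=t+|y|$. The functions $\one_{\{\rho\ge2r\}}$ and $\one_{\{t>1\}}$ differ only where $\rho>1$ and $t<2r$. There $p_t(0,y)\lesssim r\rho^{-\NN-1}$ by \eqref{explicit}. This bound is $|\mu|$-integrable on $\{\rho>1\}$, since $|\mu|\{\rho<s\}\lesssim s^{\NN}$. So \eqref{osc} shows that $\widetilde S_\mu$ converges absolutely a.e.\ and is locally integrable.

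Now let $B$ be any ball. The kernel in \eqref{osc} differs from that of $\widetilde S_\mu$ by a function of $(y,t)$ alone, and both kernels are $|\mu|$-integrable for a.e.\ $x\in B$. Hence $\int_B|\widetilde S_\mu-c_B|\,d\omega\lesssim\omega(B)$ for some constant $c_B$. Thus $\|\widetilde S_\mu\|_*\lesssim1$, and Theorem \ref{A} is proved. \qed

\section{Complements}\label{more}

\subsection{Proof of Theorem \ref{B}}
We start the stopping time at the origin and lower its threshold. We then sum a geometric series, as in the construction of Varopoulos extensions in \cite{HR}. Put
\[
V(Q)=\int_Q|f-f_Q|^2\,d\omega,\qquad \|f\|_{*,2}^2=\sup_Q V(Q)/\omega(Q).
\]
Here, and only here, we use the John--Nirenberg inequality for doubling measures \cite{CW}, in the form $\|f\|_*\le\|f\|_{*,2}\lesssim\|f\|_*$.

\smallskip
\noindent\textbf{Claim.} \emph{If $\|f\|_{*,2}\le1$, there are a constant $c$ and a measure $\mu$ with $\|\mu\|_\cC\lesssim1$ such that $\|f-\widetilde S_\mu-c\|_\infty\le1/2$.}
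\smallskip

Call a dyadic cube \emph{central} if its closure contains $0$. Every dyadic cube lies in a central one. Declare each central cube $Q$ to be a stopping cube, with $F_{\ell(Q)}=f_Q$ on $Q$. On the other cubes, descending from the nearest central ancestor, use the rule of Step 1 with $1/2$ in place of $2$. Then $|F_t-\E_tf|\le1/2$, and (b) holds.

To check (c), let $Q\in\cS$ and let $Q'$ run over the maximal stopping cubes strictly inside $Q$. Then
\[
V(Q)\ge\sum_{Q'}\int_{Q'}|f-f_Q|^2\,d\omega=\sum_{Q'}\bigl(V(Q')+|f_{Q'}-f_Q|^2\omega(Q')\bigr),
\]
and $|f_{Q'}-f_Q|>1/2$ unless $Q'$ is central. Iterating, the measures of the noncentral stopping cubes strictly inside $Q$ add up to at most $4V(Q)\le4\omega(Q)$. The central subcubes of a dyadic cube $R$, if there are any, are its images under $x\mapsto2^{-j}x$, $j\ge0$. Their measures are $2^{-j\NN}\omega(R)$. Counting the maximal stopping cubes in $R$, their noncentral descendants and the central cubes, we get (c) with constant $1+4+2$.

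By Step 2, the measure $\mu$ defined by \eqref{m} has $\|\mu\|_\cC\lesssim1$. The integrals in \eqref{tel} converge absolutely, by \eqref{F} and Lemma \ref{moment}. For $\varepsilon,\tau\in2^{\mathbb Z}$ with $\varepsilon\le1$ and $\tau\ge4$, we obtain
\[
\sum_{\varepsilon\le t<\tau}\bigl[P_tm_t(x)-\one_{\{t>1\}}P_tm_t(0)\bigr]
=P_\varepsilon F_\varepsilon(x)-P_2F_2(0)-\bigl[P_\tau F_\tau(x)-P_\tau F_\tau(0)\bigr].
\]
As $\varepsilon\to0$ and $\tau\to\infty$, the left side tends to $\widetilde S_\mu(x)$ a.e., by Theorem \ref{A}(i). The last bracket equals
\[
\int\bigl(p_\tau(x,y)-p_\tau(0,y)\bigr)\bigl(F_\tau(y)-F_\tau(0)\bigr)\,d\omega(y).
\]
For $\tau>2|x|$ this is $O(|x|/\tau)$, by \eqref{diff}, \eqref{F} and Lemma \ref{moment}. Next, for every $L>1$, \eqref{bmo} and Lemma \ref{moment} give
\[
|P_\varepsilon F_\varepsilon(x)-\E_\varepsilon f(x)|\le\frac12+\sup_{|y-x|\le L\varepsilon}|\E_\varepsilon f(y)-\E_\varepsilon f(x)|+CL^{-1/4}.
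\]
At a Lebesgue point $x$ of $f$, the supremum tends to $0$ with $\varepsilon$, by doubling. Letting $L\to\infty$ afterwards proves the Claim, with $c=P_2F_2(0)$.

Since $\|\cdot\|_{*,2}\le\|\cdot\|_\infty$, we can apply the Claim to twice the remainder, and so on. We get measures $\mu_n$ with $\|\mu_n\|_\cC\lesssim2^{-n}$ and $\|f-\widetilde S_{\mu_1+\dots+\mu_n}\|_*\le2^{-n}$. By Theorem \ref{A}(i), the Carleson measure $\mu=\sum_n\mu_n$ satisfies $\|f-\widetilde S_\mu\|_*=0$. \qed

\subsection{The heat semigroup}
\emph{Theorems \ref{A} and \ref{B} also hold when the balayage is formed with $h_{t^2}$ in place of $p_t$.} This contains \cite[Theorem 5.1]{Guo}.

To see this, replace \eqref{m} by $m_t=F_t-H_{3t^2}F_{2t}$. Then $H_{t^2}m_t=H_{t^2}F_t-H_{(2t)^2}F_{2t}$ telescopes as before. Comparing the integrands in \eqref{explicit} gives
\[
h_{t^2}+h_{3t^2}\lesssim p_t,\qquad|\nabla_xh_{t^2}(x,y)|\lesssim\frac{p_t(x,y)}{t+d(x,y)}.
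\]
So Lemmas \ref{moment} and \ref{leak} hold for $h_{t^2}$ and $h_{3t^2}$, and \eqref{diff} holds with $h_{t^2}$ on its left side. The rest of the proofs is unchanged.

\subsection{The Hardy space}
Let $H^1$ be the atomic Hardy space of $(\R^N,|\cdot|,\omega)$ from \cite{CW}. For $f\in L^1$ and $b\in\BMO$, put $b_K=\max(-K,\min(b,K))$ and $\pv\int fb\,d\omega=\lim_{K\to\infty}\int fb_K\,d\omega$, when this limit exists and is finite. The following is \cite[Theorem 1.2]{Guo}, without the additional term $\|f\|_1$ that appears there in the norm equivalence.

\begin{corollary}
A function $f\in L^1$ belongs to $H^1$ if and only if $\pv\int f\widetilde S_\mu\,d\omega$ exists for every Carleson measure $\mu$ and
\[
\sup_{\|\mu\|_\cC=1,\ c\in\R}\Bigl|\pv\int f(\widetilde S_\mu+c)\,d\omega\Bigr|<\infty .
\]
In that case $\|f\|_{H^1}\approx M(f):=\sup_{\|\mu\|_\cC=1}\bigl|\pv\int f\widetilde S_\mu\,d\omega\bigr|$.
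\end{corollary}

\begin{proof}
We argue as in \cite{Guo}. Let $f=\sum_j\alpha_ja_j$ be an atomic decomposition, and let $b\in\BMO$. Since $\|b_K\|_*\le2\|b\|_*$, dominated convergence gives $\pv\int fb\,d\omega=\sum_j\alpha_j\int a_jb\,d\omega$. This is $O(\|b\|_*\sum_j|\alpha_j|)$. By Theorem \ref{A}(i), the condition holds and $M(f)\lesssim\|f\|_{H^1}$.

Conversely, assume the condition. Since $|(b+c)_K-b_K|\le|c|$, adding $c$ to $b$ adds $c\int f\,d\omega$ to the principal value. Hence $\int f\,d\omega=0$. By Theorem \ref{B}, each real $\varphi\in C_c(\R^N)$ equals $\widetilde S_\mu+c$ with $\|\mu\|_\cC\lesssim\|\varphi\|_*$. Here $\widetilde S_\mu$ is bounded, so $|\int f\varphi\,d\omega|\lesssim M(f)\|\varphi\|_*$. By \cite[Theorem 4.1]{CW}, $H^1$ is the dual of the closure of $C_c$ in $\BMO$, under the integral pairing and with equivalent norms. Therefore $f\in H^1$ and $\|f\|_{H^1}\lesssim M(f)$.
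\end{proof}

\end{document}
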